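\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vc}{\operatorname{Vec}}
\newcommand{\sVec}{\operatorname{sVec}}
\newcommand{\SL}{\operatorname{SL}}

\numberwithin{equation}{section}
\theoremstyle{plain}
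\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Objects of prime power dimension]{Crossed fusion categories generated by objects of prime power dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $G$-crossed fusion category (in particular, a braided one) generated by simple objects whose squared Frobenius-Perron dimensions are prime powers is weakly group-theoretical. If it is braided and non-degenerate, it is solvable. This is a categorical version of Kazarin's theorem, and it implies the property F conjecture for all simple objects of such dimensions. We then describe the objects of dimension $\sqrt p$ and $p$, where $p$ is an odd prime, and show that the former always come from orthogonal reflections over $\mathbb{F}_p$.
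\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the structure of braided and $G$-crossed fusion categories generated by simple objects $X$ such that $\FPdim(X)^2$ is a prime power. Examples are the reflection fusion categories of Etingof and Galindo \cite{EG}. These are $G$-crossed categories generated by objects of dimension $1$ and $\sqrt p$, whose trivial component is required to be the pointed category of a quadratic space over $\F_p$. We make no assumption on the trivial component, on the dimension of the category, or on the simple objects other than the generators. The problem then becomes a case of two central questions of the subject. Etingof, Nikshych and Ostrik asked whether every fusion category of integer dimension is weakly group-theoretical, i.e., built from finite groups \cite[Question 2]{ENO2}. The property F conjecture of Naidu and Rowell \cite{NR} predicts that the braid group representations attached to a simple object $X$ have finite image whenever $\FPdim(X)^2$ is an integer.

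Our main result is that \emph{a $G$-crossed fusion category generated by simple objects whose squared dimensions are prime powers is weakly group-theoretical, and is solvable if it is braided and non-degenerate} (Theorem \ref{thm:main}). The prime may vary with the generator. By a theorem of Green and Nikshych \cite{GrN}, it follows that in an arbitrary braided fusion category, every simple object whose squared dimension is a prime power has finite braid group images (Corollary \ref{cor:F}). When only one prime $p$ occurs the answer is more precise: a non-degenerate braided category with such generators is obtained from a braided category of dimension $p^n$ by one equivariantization and one extension, both by abelian groups (Theorem \ref{thm:structure}). We do not settle the two questions for other dimensions. Solvability already fails for a generator of dimension $12$.

For an odd prime $p$, this allows us to describe the objects of dimension $\sqrt p$ and $p$ (Theorems \ref{thm:sqrt} and \ref{thm:p}). In particular, if $X$ has dimension $\sqrt p$ in a braided fusion category, then $X\ot X^*$ is the sum of $\unit$ and $(p-1)/2$ simple objects of dimension $2$, as for the spinor of $SO(p)_2$. We deduce that the quadratic space in the definition of a reflection fusion category need not be postulated. After de-equivariantization, every $G$-crossed category generated by objects of dimension $1$ and $\sqrt p$ has pointed trivial component, and its objects of dimension $\sqrt p$ act by reflections on a quadratic space over $\F_p$ (Theorem \ref{thm:reflection}).

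The model for the main result is Kazarin's theorem \cite{Ka} that a conjugacy class of prime power size in a finite group generates a solvable subgroup, together with its refinement in \cite{CC}. Kazarin's theorem strengthens Burnside's lemma on such classes. The categorical form of Burnside's lemma is \cite[Corollary 7.2]{ENO2}: an integral non-degenerate category with a non-invertible simple object of prime power dimension contains a nontrivial symmetric subcategory. It leads to solvability under hypotheses on the whole category, such as dimension $p^aq^b$ \cite[Theorem 1.6]{ENO2} (see also \cite{Na}). Recently Burciu \cite{Bu} proved solvability of braided categories whose conjugacy class dimensions are prime powers, which in the modular case is a condition on every simple object. A hypothesis on the generators alone is not inherited by the smaller categories that appear in the usual induction. Following Kazarin, we combine Burnside's argument with the orthogonality relation for the principal block at a second prime. The modular representation theory behind that relation is replaced here by a divisibility property of multiplicities in tensor powers.

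The paper is arranged as follows. Section 2 collects the facts we need about braided and $G$-crossed fusion categories. Section 3 contains the arithmetic of twists and $S$-matrices, including the block orthogonality relation. The main theorem is proved in Section 4. In Section 5 we treat the objects of dimension $\sqrt p$ and $p$ and return to reflection fusion categories.

\section{Preliminaries on braided and $G$-crossed fusion categories}

\subsection{Fusion categories}\label{subsec:fusion}

We work over $\C$, and our general references are \cite{EGNO,DGNO}. Dimension always means Frobenius-Perron dimension, and we write $d_X=\FPdim(X)$. For a fusion category $\cC$, let $\Irr(\cC)$ be the set of classes of simple objects, $\Inv(\cC)$ the group of invertible ones, and $\cC_{\pt}$ the subcategory which the latter span. The fusion subcategory generated by an object $X$ is denoted by $\langle X\rangle$. The adjoint subcategory $\cC_{\ad}$ is generated by the objects $X\ot X^*$, $X\in\Irr(\cC)$. It is the trivial component of the universal grading of $\cC$, whose group is abelian if $\cC$ is braided. For simple $X$, the invertible summands of $X\ot X^*$ have multiplicity one and form a group, the stabilizer of $X$ in $\Inv(\cC)$.

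The category $\cC$ is \emph{integral} if all $d_X$ are integers, and \emph{weakly integral} if $\FPdim(\cC)\in\Z$. In the latter case $\cC_{\ad}$ is integral, and $\cC$ has a unique spherical structure whose dimensions are the $d_X$ \cite[Propositions 8.23, 8.24, 8.27]{ENO1}. We always use this structure.

A fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to an iterated extension of $\Vc$ by finite groups, and \emph{solvable} if these groups can be taken cyclic. Both classes are closed under Deligne products, fusion subcategories and images of tensor functors. The first is closed under extensions and equivariantizations by finite groups, and the second under those by solvable groups \cite[Propositions 4.1, 4.5]{ENO2}. A fusion category of dimension $p^n>1$, with $p$ prime, is an iterated $\Z/p\Z$-extension of $\Vc$ \cite[Theorem 8.28]{ENO1}. So it is solvable, and its invertible objects form a nontrivial $p$-group.

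\begin{definition}
Let $p$ be a prime. A \emph{$p$-object} is a simple object $X$ such that $d_X^2=p^a$ for some integer $a\geq 0$.
\end{definition}

\subsection{Braided fusion categories}\label{subsec:braided}

Let $\cC$ be a braided fusion category. We call $c_{Y,X}c_{X,Y}$ the \emph{monodromy} of $X$ and $Y$, and say that $X$ \emph{centralizes} $Y$ if it is the identity. If the monodromies of $Y$ with $X$ and with $X'$ are scalars, then its monodromy with $X\ot X'$ is their product. In particular, an object which has scalar monodromy with every simple object centralizes $\cC_{\ad}$. This applies to all invertible objects.

The objects centralizing $\cC$ form the M\"uger center $Z_2(\cC)$, and $\cC$ is \emph{non-degenerate} if $Z_2(\cC)=\Vc$. A non-degenerate fusion subcategory splits off as a Deligne factor, the other factor being its centralizer. In a non-degenerate category $\cM$, the centralizer of a fusion subcategory $\cC$ has dimension $\FPdim(\cM)/\FPdim(\cC)$. See \cite[Theorems 3.13, 3.14]{DGNO}.

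We call $\cC$ \emph{almost non-degenerate} if $Z_2(\cC)$ contains no nontrivial Tannakian subcategory. By Deligne's theorem this means that $Z_2(\cC)$ is $\Vc$ or $\sVec$. In the second case we write $\psi$ for the odd line, and by the main theorem of \cite{JFR}, $\cC$ is a fusion subcategory of a non-degenerate category $\cM$ of dimension $2\FPdim(\cC)$. In the first case we put $\cM=\cC$. We call $\cM$ a \emph{minimal extension} of $\cC$. The subcategories $\cC$ and $Z_2(\cC)$ are each other's centralizers in $\cM$.

A weakly integral braided category has a ribbon twist $\theta$. Its values on simple objects are roots of unity, by Vafa's theorem. The monodromy of simple objects $X,Y$ acts on a simple summand $Z$ of $X\ot Y$ by $\theta_Z/\theta_X\theta_Y$, so its trace is
\begin{equation}\label{eq:balancing}
S_{X,Y}=\sum_{Z}N_{X,Y}^Z\,d_Z\,\frac{\theta_Z}{\theta_X\theta_Y}.
\end{equation}
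Since $\theta_\psi=-1$, for a simple object $Y$ centralizing $\psi$ we have $\theta_{\psi\ot Y}=-\theta_Y$, and therefore
\begin{equation}\label{eq:fermion}
\psi\ot Y\not\cong Y.
\end{equation}

Let $\cM$ be weakly integral and non-degenerate. For $Y\in\Irr(\cM)$ the integer $d_Y^2$ divides $\FPdim(\cM)$ \cite[Theorem 2.11]{ENO2}. The formula $\chi_Y(X)=S_{X,Y}/d_Y$ defines a homomorphism from the Grothendieck ring $K_0(\cM)$ to the ring $\overline{\Z}$ of algebraic integers, and $\chi_{\unit}(X)=d_X$. For $W$ simple and $U$ arbitrary, the Verlinde formula reads
\begin{equation}\label{eq:verlinde}
\dim\Hom(W^*,U)=\frac{1}{\FPdim(\cM)}\sum_{Y\in\Irr(\cM)}\chi_Y(U)\,d_Y\,S_{W,Y}.
\end{equation}

\subsection{$G$-crossed fusion categories}

Let $G$ be a finite group. A \emph{$G$-crossed fusion category} is a fusion category $\cB=\oplus_{g\in G}\cB_g$ with an action of $G$ such that $g(\cB_h)\subset\cB_{ghg^{-1}}$, and with natural isomorphisms
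\[
c_{X,Y}:X\ot Y\to g(Y)\ot X,\qquad X\in\cB_g,\ Y\in\cB,
\]
satisfying the axioms recalled in \cite[Section 2.2]{EG}. It is \emph{faithful} if all $\cB_g$ are nonzero. We assume this only when we say so. For $G=1$ one obtains braided fusion categories. The trivial component $\cB_e$ and the equivariantization $\cB^G$ are braided, and the forgetful functor $\cB_e^G\to\cB_e$ is braided.

Conversely, a Tannakian subcategory $\Rep(G)$ of a braided fusion category $\cC$ gives a $G$-crossed category $\cC_G$ with $\cC\cong(\cC_G)^G$, the \emph{de-equivariantization} \cite[Section 4.4]{DGNO}. We will use the following standard properties of the forgetful functor $\cC\to\cC_G$, which is a surjective tensor functor.

\begin{enumerate}
\item[(D1)] The image of a simple object $X$ is a sum of $k$ simple objects whose classes form one $G$-orbit and occur with equal multiplicities. Their degrees form a conjugacy class of $G$ of size dividing $k$. Their dimension $d_X/k$ is an algebraic integer. So if $X$ is a $p$-object, then they are $p$-objects and $k^2$ divides $d_X^2$.

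\item[(D2)] The monodromy of $U\in\Rep(G)$ with an object of $\cC$ is given, on the component of degree $g$, by the action of $g$ on $U$. Thus if $N$ is the support of the grading, then $\Rep(G/N)\subset Z_2(\cC)$. In particular, $\cC_G$ is faithful if $\cC$ is almost non-degenerate.

\item[(D3)] If $\Rep(G)\subset Z_2(\cC)$, then $\cC_G$ and the functor $\cC\to\cC_G$ are braided, and $Z_2(\cC_G)=Z_2(\cC)_G$. The category $\cC_G$ is integral if $\cC$ is \cite[Proposition 4.30, Corollary 4.27]{DGNO}. In the weakly integral case the functor preserves twists, because the spherical structure of $\cC_G$ is $G$-invariant and induces that of $\cC$, by uniqueness.
\end{enumerate}

We denote by $\overline{\cC}$ the de-equivariantization of $\cC$ by the maximal Tannakian subcategory of $Z_2(\cC)$. It is almost non-degenerate by (D3).

\begin{lemma}\label{lem:crossed}
Let $\cB$ be a $G$-crossed fusion category, $X\in\cB_g$ a simple object, and $\Gamma=\langle g\rangle$.
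\begin{enumerate}
\item[(i)] $X$ lifts to a simple object $\widetilde X$ of the braided category $(\oplus_{h\in\Gamma}\cB_h)^\Gamma$. The forgetful functor $\langle\widetilde X\ot\widetilde X^*\rangle\to\langle X\ot X^*\rangle$ is braided and surjective.
\item[(ii)] If $a\in\Inv(\cB_e)$, then $g(a)\ot a^{-1}$ is a summand of $X\ot X^*$.
\item[(iii)] If $a\in\Inv(\cB_e)$ and $g(a)\cong a$, then $a$ centralizes $X\ot X^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $g(X^*)\ot X\cong X\ot X^*$ contains $\unit$, so $g(X)\cong X$. The obstruction to a $\Gamma$-equivariant structure on $X$ lies in $H^2(\Gamma,\C^\times)=0$. Since $\widetilde X\ot\widetilde X^*\in\cB_e^\Gamma$, we get (i). Part (ii) follows from $g(a)\ot X\cong X\ot a\cong a\ot X$. In (iii), $a$ lifts to an invertible object of $\cB_e^\Gamma$, and this lift centralizes $\widetilde X\ot\widetilde X^*$.
\end{proof}

\begin{lemma}\label{lem:adjoint}
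Let $\cB$ be a $G$-crossed fusion category generated by simple objects $X_i$. Then $\cB_{\ad}$ is generated by the objects $g(X_i\ot X_i^*)$, $g\in G$. If all $d_{X_i}^2$ are integers, then $\cB$ is weakly integral.
\end{lemma}

\begin{proof}
Each simple object $Y$ is a summand of some $X_{i_1}\ot\cdots\ot X_{i_n}$. For $X\in\cB_g$ and $U\in\cB_e$ we have $X\ot U\ot X^*\cong g(U)\ot X\ot X^*$. By induction on $n$, the object $Y\ot Y^*$ is a summand of a product of objects $g(X_i\ot X_i^*)$. This proves the first claim.

If all $d_{X_i}^2$ are integers, every simple object of $\cB_{\ad}$ is therefore a summand of an object $\oplus_jY_j$ of integer dimension, with $Y_j$ simple. A Galois automorphism $\sigma$ satisfies $|\sigma(d_{Y_j})|\leq d_{Y_j}$ and fixes $\sum_jd_{Y_j}$, so it fixes each $d_{Y_j}$. Hence $\cB_{\ad}$ is integral, and its extension $\cB$ is weakly integral.
\end{proof}

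\section{Arithmetic of twists and $S$-matrices}

All categories in this section are braided and weakly integral, and $r$ is a prime.

\subsection{Multiplicities in tensor powers}

The next proof uses the rotation operator whose traces are the higher Frobenius-Schur indicators of \cite{KSZ,NS2}. We need only its field of definition.

\begin{lemma}\label{lem:rotation}
For each category $\cC$ there is an integer $f\geq1$ with the following property. If $W\in\Irr(\cC)$ and the order of $\theta_W$ is divisible by $r$, then
\[
r^k\ \text{ divides }\ f\cdot\dim\Hom\bigl(W,V^{\ot r^k}\bigr)
\]
for all objects $V\in\cC$ and all $k\geq 1$.
\end{lemma}

\begin{proof}
By Ocneanu rigidity, $\cC$ with its braiding has a split form over a number field $K$ \cite[Theorem 2.31, Remark 2.33]{ENO1}. Enlarge $K$ so that it contains the twists of all simple objects, and put $f=[K:\Q]$. Every object of $\cC$ and its twist are then defined over $K$.

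Let $n=r^k$, and consider the automorphism
\[
\Theta=c_{V^{\ot(n-1)},V}\circ(\id_{V^{\ot (n-1)}}\ot\,\theta_V)
\]
of $V^{\ot n}$. The $n$-th power of the braid $\sigma_1\cdots\sigma_{n-1}$ is the full twist, and in $\Theta^n$ each strand receives one factor $\theta_V$. So $\Theta^n=\theta_{V^{\ot n}}$.

Let $E$ be the $K$-form of $\Hom(W,V^{\ot n})$. Then $\Theta$ acts on $E$, and $\Theta^n$ acts by $\theta_W$, by naturality of the twist. Let $m$ be the order of $\theta_W$ and $\Phi_m$ the cyclotomic polynomial. Then $\Phi_m(\Theta^n)=0$ on $E$. Since $r\mid m$, the polynomial $\Phi_m(t^n)=\Phi_{mn}(t)$ is irreducible over $\Q$, of degree $n\varphi(m)$. Hence $n$ divides $\dim_\Q E=f\dim_KE$.
\end{proof}

\subsection{Block orthogonality}

Fix a maximal ideal $\fr\subset\overline{\Z}$ containing $r$. Recall that a root of unity is congruent to $1$ modulo $\fr$ if and only if its order is a power of $r$. For a fusion subcategory $\cC$ of a non-degenerate category $\cM$, put
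\[
B_\fr(\cC,\cM)=\{Y\in\Irr(\cM):\ \chi_Y(V)\equiv d_V \bmod \fr\ \text{ for all }V\in\cC\}.
\]
The following is the analogue of the classical relation $\sum_\chi\chi(1)\chi(g)=0$, in which $\chi$ runs over the principal $r$-block of a finite group and the order of $g$ is divisible by $r$ (see \cite[Chapter 3]{Nav}).

\begin{proposition}\label{prop:block}
If $W\in\Irr(\cM)$ and the order of $\theta_W$ is divisible by $r$, then
\[
\sum_{Y\in B_\fr(\cC,\cM)}d_Y\,\chi_W(Y)=0.
\]
\end{proposition}

\begin{proof}
Choose an embedding $\overline{\Q}\subset\overline{\Q}_r$ inducing $\fr$. For $a\in\overline{\Z}$, the $r$-adic limit
\[
\omega(a)=\lim_{k\to\infty}a^{r^{k!}}
\]
exists. It is $0$ if $a\in\fr$, and otherwise it is the root of unity of order prime to $r$ which is congruent to $a$. So $\omega$ is multiplicative, and $\omega(a)=\omega(b)$ if and only if $a\equiv b\bmod\fr$.

Let $V\in\cC$, and apply \eqref{eq:verlinde} to $U=V^{\ot n}$ with $n=r^{k!}$. Since $\theta_{W^*}=\theta_W$, Lemma \ref{lem:rotation} shows that the left side tends to $0$ in $\Q_r$. In the limit we obtain
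\begin{equation}\label{eq:limit}
\sum_{Y\in\Irr(\cM)}d_Y\,S_{W,Y}\,\omega(\chi_Y(V))=0\qquad\text{for all }V\in\cC.
\end{equation}

Each map $V\mapsto\omega(\chi_Y(V))$ is a homomorphism from the monoid of isomorphism classes of objects of $\cC$ under $\ot$ to the multiplicative monoid of $\overline{\Q}_r$. Distinct homomorphisms of this kind are linearly independent, by Dedekind's lemma. Hence the total coefficient of each of them in \eqref{eq:limit} is zero. The objects $Y$ which give the same homomorphism as $\unit$ are exactly those in $B_\fr(\cC,\cM)$. It remains to use $S_{W,Y}=d_W\chi_W(Y)$.
\end{proof}

\subsection{The theorems of Burnside and Cauchy}

For integral categories the next statement is \cite[Lemma 7.1]{ENO2}, and the proof is the same.

\begin{lemma}\label{lem:burnside}
Let $X,Y$ be simple objects of a non-degenerate category $\cM$ such that $d_X^2$ and $d_Y^2$ are coprime. If $S_{X,Y}\neq0$, then the monodromy of $X$ and $Y$ is a scalar.
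\end{lemma}

\begin{proof}
Write $ud_X^2+vd_Y^2=1$ with $u,v\in\Z$. Then
\[
s=\frac{S_{X,Y}}{d_Xd_Y}=u\,d_X\chi_Y(X)+v\,d_Y\chi_X(Y)
\]
is a nonzero algebraic integer. If $Z$ is a simple summand of $X\ot Y$, then $X\ot Y\ot Z^*$ lies in $\cM_{\ad}$, so $d_Xd_Yd_Z\in\Z$ and $d_Z/d_Xd_Y\in\Q$. By \eqref{eq:balancing}, $s$ is thus a convex combination, with positive rational coefficients, of the eigenvalues of the monodromy, which are roots of unity. So all conjugates of $s$ have absolute value at most $1$. Their product is a nonzero integer, hence $|s|=1$, and the eigenvalues coincide.
\end{proof}

The Cauchy theorem for modular categories says, in the weakly integral case, that the dimension of the category and the order of its twist have the same prime divisors (\cite[Theorem 3.9]{BNRW} together with \cite[Theorem 7.7]{NS1}). We need one half of it in the presence of $\psi$.

\begin{proposition}\label{prop:cauchy}
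Let $\cC$ be almost non-degenerate. If $r$ divides $\FPdim(\cC)$, then $r$ divides the order of $\theta_W$ for some $W\in\Irr(\cC)$.
\end{proposition}

\begin{proof}
We may assume that $Z_2(\cC)=\sVec$. Since $\theta_\psi=-1$, we may also assume that $r$ is odd. Let $\cM$ be a minimal extension of $\cC$. Let $S$ and $T$ be the operators on $K_0(\cM)\ot\C$ given by the $S$-matrix and the twist. Write the order of $T$ as $N=r^am$ with $r\nmid m$. Then $m$ is even, and $a>0$ by the Cauchy theorem for $\cM$. Put
\[
u=T^m,\qquad v=SuS^{-1}.
\]

For $Y\in\Irr(\cM)$ let $\epsilon_Y=\pm1$ be the monodromy of $Y$ with $\psi$. Thus $\epsilon_Y=1$ exactly when $Y\in\cC$. Define commuting involutions by $E(Y)=\epsilon_YY$ and $P(Y)=\psi\ot Y$, and let $K^{\epsilon,\delta}$ be the subspace on which $E=\epsilon$ and $P=\delta$. The identity $S_{\psi\ot Y,Z}=\epsilon_ZS_{Y,Z}$ gives $SP=ES$ and $SE=PS$. So $S$ maps $K^{\epsilon,\delta}$ onto $K^{\delta,\epsilon}$. Since $\theta_{\psi\ot Y}=\pm\theta_Y$ and $m$ is even, $u$ preserves each $K^{\epsilon,\delta}$, and hence so does $v$.

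Suppose that all twists in $\cC$ have order prime to $r$. Then $u$ is the identity on $K^{+,+}\oplus K^{+,-}$, so $v$ is the identity on $K^{+,+}\oplus K^{-,+}$. The projective representation of $\SL_2(\Z)$ defined by $S$ and $T$ factors through
\[
\SL_2(\Z/N\Z)=\SL_2(\Z/r^a\Z)\times\SL_2(\Z/m\Z),
\]
see \cite[Theorem 6.8]{NS2}. The two elementary matrices which correspond to $u$ and $v$ generate the first factor and are conjugate in it. Therefore $v=\lambda\,wuw^{-1}$ for a scalar $\lambda$ and an element $w$ of the group generated by $u$ and $v$.

Restricting to $K^{+,+}$, which contains $\unit+\psi$, we find $\lambda=1$. Restricting to $K^{-,+}$, we find that $u$ is the identity there. This space contains $Y+\psi\ot Y$ for every simple $Y\notin\cC$. So $T^m=1$, contrary to $a>0$.
\end{proof}

\section{Categories generated by objects of prime power dimension}

\subsection{The case of one prime}

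The categories in this section are weakly integral by Lemma \ref{lem:adjoint}. The key step is the following.

\begin{proposition}\label{prop:twists}
Let $\cC$ be an almost non-degenerate braided fusion category generated by $p$-objects. Then the order of $\theta_W$ is a power of $p$ for every $W\in\Irr(\cC_{\ad})$.
\end{proposition}

\begin{proof}
Let $X_1,\dots,X_l$ be the generators, and let $\cM$ be a minimal extension of $\cC$. Suppose that a prime $r\neq p$ divides the order of $\theta_W$ for some $W\in\Irr(\cC_{\ad})$. Choose $\fr$ above $r$, and put $B=B_\fr(\cC,\cM)$.

Let $L$ be the set of $Y\in\Irr(\cM)$ whose monodromy with each $X_i$ is a scalar $\lambda_i(Y)$ of $r$-power order. If $Y,Y'\in L$ and $Y''$ is a simple summand of $Y\ot Y'$, then $Y''\in L$ and $\lambda_i(Y'')=\lambda_i(Y)\lambda_i(Y')$. So $L$ spans a fusion subcategory of $\cM$, and $(\lambda_1,\dots,\lambda_l)$ defines a faithful grading of it by an $r$-group. The trivial component is the centralizer of $\cC$ in $\cM$, which is $Z_2(\cC)$. Hence, for some $k\geq0$,
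\begin{equation}\label{eq:dimL}
\sum_{Y\in L}d_Y^2=r^k\FPdim(Z_2(\cC)).
\end{equation}
Every simple object of $\cC$ is a summand of a product of the $X_i$, so its monodromy with $Y\in L$ is a scalar of $r$-power order. This has two consequences. First, $L\subset B$. Second, each $Y\in L$ centralizes $\cC_{\ad}$, so that $\chi_W(Y)=d_Y$.

We claim that $p$ divides $d_Y^2$ for all $Y\in B\setminus L$. Indeed, let $Y\in B$ and $p\nmid d_Y^2$. Since $r\neq p$, we have
\[
\chi_Y(X_i)\equiv d_{X_i}\not\equiv0\bmod\fr,
\]
and so $S_{X_i,Y}\neq0$. By Lemma \ref{lem:burnside}, the monodromy of $X_i$ and $Y$ is a scalar $\lambda_i$, which is a root of unity. Then $\chi_Y(X_i)=\lambda_id_{X_i}$, so $\lambda_i\equiv1\bmod\fr$. Thus $\lambda_i$ has $r$-power order for all $i$, and $Y\in L$.

Proposition \ref{prop:block} and \eqref{eq:dimL} now give
\begin{equation}\label{eq:final}
r^k\FPdim(Z_2(\cC))=-\sum_{Y\in B\setminus L}d_Y\,\chi_W(Y),
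\end{equation}
where each term on the right lies in $\sqrt p\cdot\overline{\Z}$. This is impossible unless $p=2$ and $Z_2(\cC)=\sVec$.

In that case $r$ is odd. For $Y\in B$ the sign $\chi_Y(\psi)$ is congruent to $1$, so $Y$ centralizes $\psi$, and $\psi\ot Y\not\cong Y$ by \eqref{eq:fermion}. Since $\psi$ centralizes $\cC$, the sets $B$ and $L$ are stable under tensoring with $\psi$, and $\chi_W(\psi\ot Y)=\chi_W(Y)$. So the terms on the right of \eqref{eq:final} come in equal pairs. Dividing by $2$, we get $r^k\in\sqrt2\cdot\overline{\Z}$, which is again impossible.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $\cC$ be a braided fusion category generated by $p$-objects.
\begin{enumerate}
\item[(i)] If $\cC$ is almost non-degenerate, then $\cC_{\ad}\cong\cD^H$, where $H$ is an abelian group and $\cD$ is an almost non-degenerate braided fusion category whose dimension is a power of $p$. In particular, $\cC$ is solvable.
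\item[(ii)] In general, $\overline{\cC}$ is solvable and $\cC$ is weakly group-theoretical.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $Y\in\Irr(\cC)$ centralizes $\cC_{\ad}$, then $Y\ot Y^*\in Z_2(\cC)$ by \cite[Proposition 3.25]{DGNO}. By \eqref{eq:fermion}, $\psi$ cannot occur in $Y\ot Y^*$, so $Y$ is invertible. Thus $Z_2(\cC_{\ad})$ is pointed, and its maximal Tannakian subcategory is $\Rep(H)$ with $H$ abelian.

The category $\cD=(\cC_{\ad})_H$ is almost non-degenerate. Its twists have $p$-power order, by Proposition \ref{prop:twists} and (D3). By Proposition \ref{prop:cauchy}, its dimension is a power of $p$. So $\cD$ is solvable. The same is then true of $\cC_{\ad}\cong\cD^H$, and of $\cC$, which is an extension of $\cC_{\ad}$ by an abelian group.

(ii) By (D1), $\overline{\cC}$ is generated by $p$-objects, so (i) applies to it. The category $\cC$ is an equivariantization of $\overline{\cC}$.
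\end{proof}

\begin{remark}\label{rem:kazarin}
Theorem \ref{thm:structure} contains Kazarin's theorem. Let $N$ be the subgroup of a finite group generated by a conjugacy class of size $p^a$. This class splits into $N$-classes of $p$-power size. Together with the trivial characters of their centralizers, these define $p$-objects of the Drinfeld center of $\Vc_N$. Let $\cC$ be the category they generate. A simple object centralizing $\cC$ is given by a central element of $N$ and the trivial representation, so $Z_2(\cC)$ is pointed. Hence $\cC$ is solvable. It maps onto $\Vc_N$, so $N$ is solvable by \cite[Proposition 4.5]{ENO2}.
\end{remark}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\cB$ be a $G$-crossed fusion category generated by simple objects $X_1,\dots,X_l$ such that each $d_{X_i}^2$ is a power of a prime $p_i$.
\begin{enumerate}
\item[(i)] $\cB$ is weakly group-theoretical.
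\item[(ii)] If $G=1$, so that $\cB$ is braided, then $\overline{\cB}$ is solvable. In particular, $\cB$ is solvable if it is non-degenerate.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\widetilde X_i$ be the lift of $X_i$ given by Lemma \ref{lem:crossed}(i). It is a $p_i$-object of a braided category, so $\langle\widetilde X_i\rangle$ is weakly group-theoretical by Theorem \ref{thm:structure}. Hence so are $\langle X_i\ot X_i^*\rangle$ and its translates under $G$. These subcategories lie in the braided category $\cB_e$, and they generate $\cB_{\ad}$ by Lemma \ref{lem:adjoint}. So the tensor product defines a surjective tensor functor from their Deligne product to $\cB_{\ad}$. Therefore $\cB_{\ad}$ and its extension $\cB$ are weakly group-theoretical.

(ii) By (D1) we may replace $\cB$ by $\overline{\cB}$, and assume that $\cB$ is almost non-degenerate. We first show that $H$ is solvable for every Tannakian subcategory $\Rep(H)\subset\cB$. The grading of $\cB_H$ is faithful by (D2). So $H$ is generated by the degrees of the summands of the images of the $X_i$. By (D1), these degrees form conjugacy classes of prime power size. By Kazarin's theorem (Remark \ref{rem:kazarin}), $H$ is a product of solvable normal subgroups, hence solvable.

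Now $\langle X_i\rangle$ is the equivariantization of $\overline{\langle X_i\rangle}$ by such a group $H$, so it is solvable by Theorem \ref{thm:structure}. Since $\cB$ is an image of the Deligne product of the categories $\langle X_i\rangle$, it is solvable as well.
\end{proof}

\begin{corollary}\label{cor:F}
Let $X$ be a simple object of a braided fusion category. If $\FPdim(X)^2$ is a prime power, then for every $n$ the image of the braid group on $n$ strands in $\Aut(X^{\ot n})$ is finite.
\end{corollary}

\begin{proof}
The category $\langle X\rangle$ is weakly group-theoretical. By the main theorem of \cite{GrN}, all braid group representations coming from a weakly group-theoretical braided fusion category have finite image.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The ambient category in Corollary \ref{cor:F} need not be weakly integral or unitary. For the converse direction of the property F conjecture, see \cite{LR,ABCPT}.
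\item The corollary also holds for $d_X^2=6$, and hence for all integers $d_X^2\leq9$. Indeed, the simple summands of $X\ot X^*$ then have integer dimension at most $5$, so Theorem \ref{thm:main} applies to $\langle X\rangle_{\ad}$.
\item In Theorem \ref{thm:main}(ii) one cannot replace $\overline{\cB}$ by $\cB$, since $\Rep(A_5)$ is generated by a simple object of dimension $3$. Nor can one allow a generator whose dimension has two prime divisors. The Drinfeld center of $\Vc_{A_5}$ is not solvable, and it is generated by a simple object of dimension $12$ supported on a class of $5$-cycles.
\end{enumerate}
\end{remark}

\section{Objects of dimension $\sqrt p$ and $p$, and reflection fusion categories}

In this section $p$ is an odd prime. As in \cite{EG}, $\Vc_{(A,Q)}$ denotes the pointed braided category of an abelian group $A$ with a quadratic form $Q$. A \emph{quadratic space} is a vector space over $\F_p$ with a non-degenerate quadratic form.

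\subsection{Objects of dimension $\sqrt p$ and $p$}

\begin{lemma}\label{lem:simple}
Let $\cC$ be a braided fusion category generated by a $p$-object $X$ whose image in $\overline{\cC}$ is simple. Then $Z_2(\cC_{\ad})=\Rep(H)$ is Tannakian, and $\cD=(\cC_{\ad})_H$ is non-degenerate. The dimensions of $\cD$ and of its simple objects are integer powers of $p$. Moreover, $\cD$ is the $H$-invariant subcategory of $(\cC_H)_e$ generated by the image of $X\ot X^*$.
\end{lemma}

\begin{proof}
The category $\cC_{\ad}=\langle X\ot X^*\rangle$ is mapped into $\overline{\cC}_{\ad}$, since the image of $X$ is simple. By Proposition \ref{prop:twists} and (D3), its twists have $p$-power order. None of them equals $-1$, so $Z_2(\cC_{\ad})$ is Tannakian and $\cD$ is non-degenerate. By Proposition \ref{prop:cauchy}, $\FPdim(\cD)$ is a power of $p$. The category $\cD$ is integral, and $d_Y^2$ divides $\FPdim(\cD)$ for all $Y\in\Irr(\cD)$. The last assertion holds because $\cC_{\ad}$ contains and centralizes $\Rep(H)$.
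\end{proof}

\begin{theorem}\label{thm:sqrt}
Let $X$ be a simple object of dimension $\sqrt p$ in a braided fusion category. Then there is a braided equivalence
\[
\langle X\ot X^*\rangle\cong(\Vc_{(A,Q)})^{\Z/2\Z},
\]
where $(A,Q)$ is a one-dimensional quadratic space on which $\Z/2\Z$ acts by $-1$. The image of $X\ot X^*$ in $\Vc_{(A,Q)}$ is $\oplus_{a\in A}a$. In particular,
\[
X\ot X^*\cong\unit\oplus Y_1\oplus\cdots\oplus Y_{(p-1)/2},
\]
where the $Y_j$ are pairwise non-isomorphic simple objects of dimension $2$.
\end{theorem}

\begin{proof}
Let $\cC=\langle X\rangle$. By (D1), $X$ remains simple in every de-equivariantization of $\cC$. Let $H$ and $\cD$ be as in Lemma \ref{lem:simple}, and let $x$ be the image of $X$ in $\cC_H$. The object $x\ot x^*$ has dimension $p$ and contains $\unit$. Its simple summands therefore have dimension less than $p$, so they are invertible. They form a group $A$ of order $p$, and $\cD=\Vc_{(A,Q)}$ with $Q$ non-degenerate.

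Let $H_0$ be the kernel of $H\to O(A,Q)=\{\pm1\}$, and let $y$ be the image of $X$ in the de-equivariantization of $\cC$ by $\Rep(H/H_0)$. Then $y$ is simple, and $y\ot y^*$ generates $(\cC_{\ad})_{H/H_0}=\cD^{H_0}$. The object $y\ot y^*$ is $\oplus_{a\in A}a$ with an $H_0$-equivariant structure. This structure preserves each summand, since $H_0$ fixes $A$ pointwise. So $y\ot y^*$ is a sum of $p$ invertible objects, which again form a group. Thus $\FPdim(\cD^{H_0})=p$, and $H_0=1$.

Finally, $H\neq1$. Otherwise $\cC_{\ad}=\cD$ would be pointed and non-degenerate of dimension $p$, whereas invertible objects centralize $\cC_{\ad}$. The objects $Y_j$ correspond to the orbits $\{a,-a\}$ with $a\neq0$.
\end{proof}

Thus $\langle X\ot X^*\rangle$ has the same form as the adjoint subcategory of a metaplectic modular category \cite{ACRW}. In \cite{ACRW} the fusion rules of $SO(p)_2$ are assumed, while here only the dimension of $X$ is.

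\begin{theorem}\label{thm:p}
Let $\cC$ be a braided fusion category generated by a simple object $X$ of dimension $p$. Then there is a Tannakian subcategory $\Rep(H)\subset\cC$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $\cC_H$ is pointed; or
\item[(b)] the image $x$ of $X$ in $\cC_H$ is simple, and $x\ot x^*\cong\oplus_{a\in A}a$, where $A\subset\Inv((\cC_H)_e)$ is a group of order $p^2$ with non-degenerate braiding.
\end{enumerate}
\end{theorem}

\begin{proof}
By (D1), the image of $X$ in a de-equivariantization is either simple or a sum of $p$ invertible objects, and the second possibility gives (a). So assume that $X$ always remains simple. Let $H$ and $\cD$ be as in Lemma \ref{lem:simple}, let $x\in(\cC_H)_g$ be the image of $X$, and put $A=\Inv(\cD)$.

By Lemma \ref{lem:crossed}(iii), an element of $A$ fixed by $g$ centralizes $\cD=\langle x\ot x^*\rangle$, so it is trivial. Hence $a\mapsto g(a)\ot a^{-1}$ is an automorphism of $A$. By Lemma \ref{lem:crossed}(ii), every element of $A$ is then a summand of $x\ot x^*$. Since $A$ is a nontrivial $p$-group, its order is $p$ or $p^2$. In the second case (b) holds.

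Suppose that $|A|=p$. Then $x\ot x^*$ has a simple summand of dimension $p$, so $\FPdim(\cD)>p^2$. If $\cD_{\pt}$ were non-degenerate, its centralizer would be a nontrivial category of $p$-power dimension with no nontrivial invertible objects, which is impossible. So $\cD_{\pt}=\Rep(\Z/p\Z)$ is Tannakian. Its centralizer has the form $\cD_0^{\Z/p\Z}$, where $\FPdim(\cD_0)=\FPdim(\cD)/p^2>1$. The group $\Z/p\Z$ fixes a nontrivial element of the nontrivial $p$-group $\Inv(\cD_0)$. This element lifts to an invertible object of $\cD_0^{\Z/p\Z}$ outside $\Rep(\Z/p\Z)$, a contradiction.
\end{proof}

\subsection{Reflection fusion categories}

Recall from \cite[Definition 4.1]{EG} that a faithful $G$-crossed category $\cB$ is a \emph{reflection fusion category} if it is generated by objects of dimension $1$ and $\sqrt p$, $\Inv(\cB)=\Inv(\cB_e)$, and $\cB_e=\Vc_{(V,Q)}$ for a quadratic space $(V,Q)$. We now drop the last condition.

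\begin{definition}
A faithful $G$-crossed fusion category $\cB$ is \emph{reduced} if $\Vc$ is the only $G$-invariant Tannakian subcategory of $\cB_e$.
\end{definition}

Every faithful crossed category is obtained from a reduced one by successive equivariantizations. Indeed, let $\Rep(N)\subset\cB_e$ be a $G$-invariant Tannakian subcategory with $N\neq1$. Then $\Rep(N)^G=\Rep(\widetilde G)$ is a Tannakian subcategory of $\cB^G$, where $\widetilde G$ is an extension of $G$ by $N$. The category $\widetilde{\cB}=(\cB^G)_{\widetilde G}$ satisfies $\cB\cong\widetilde{\cB}^N$. It has smaller dimension than $\cB$, and it is a faithful crossed category for the support of its grading, so we may repeat the construction. If $\cB$ is generated by objects of dimension $1$ and $\sqrt p$, then so is $\widetilde{\cB}$, since these objects remain simple by the argument in (D1).

\begin{theorem}\label{thm:reflection}
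Let $\cB$ be a reduced $G$-crossed fusion category generated by simple objects of dimension $1$ and $\sqrt p$.
\begin{enumerate}
\item[(i)] $\cB_{\ad}=\Vc_{(V,Q)}$ for a quadratic space $(V,Q)$, and $\cB_e=\Vc_{(V,Q)}\boxtimes\cP$ with $\cP$ pointed.
\item[(ii)] If $X\in\cB_g$ is simple of dimension $\sqrt p$, then $X\ot X^*\cong\oplus_{a\in A_X}a$ for an anisotropic line $A_X\subset V$, and $g$ acts on $V$ by the reflection along $A_X$.
\item[(iii)] If $\Inv(\cB)=\Inv(\cB_e)$, then the action on $V$ identifies $G$ with a subgroup of $O(V,Q)$ generated by reflections.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be simple of dimension $\sqrt p$. By Lemma \ref{lem:crossed}(i) and Theorem \ref{thm:sqrt}, there is a surjective braided functor
\begin{equation}\label{eq:F}
F:(\Vc_{(A,Q_A)})^{\Z/2\Z}\to\langle X\ot X^*\rangle\subset\cB_e
\end{equation}
such that $X\ot X^*\cong\unit\oplus\bigoplus_jF(Y_j)$. Since $X$ is simple, no $F(Y_j)$ contains $\unit$. Let $z$ be the sign representation of $\Z/2\Z$, and put $z_X=F(z)$. We first show that $z_X\cong\unit$.

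The simple objects of the source of $F$ are $\unit$, $z$ and the $Y_j$, and $Y_j\ot Y_j^*\cong\unit\oplus z\oplus Y_{j'}$ for some $j'$. Suppose that $z_X\not\cong\unit$. Then $F(Y_j)\ot F(Y_j)^*$ contains $\unit$ only once, so each $F(Y_j)$ is simple. It follows that $z_X\in(\cB_e)_{\ad}$, and that $z_X$ is the only nontrivial invertible object of $\langle X\ot X^*\rangle$. If instead $z_X\cong\unit$, then $F$ factors through a braided functor on the de-equivariantization $\Vc_{(A,Q_A)}$ \cite{Br}. This functor is injective on $A$, because $Q_A$ is non-degenerate. So in this case $X\ot X^*\cong\oplus_{a\in A_X}a$, for a subgroup $A_X\subset\Inv(\cB_e)$ of order $p$ with non-degenerate braiding.

Thus the nontrivial objects $z_X$ are exactly the invertible objects of order $2$ in the categories $\langle X\ot X^*\rangle$, and so they are permuted by $G$. They are invertible and lie in $(\cB_e)_{\ad}$, so they centralize each other. Each of them has trivial self-braiding. Hence they generate a $G$-invariant Tannakian subcategory of $\cB_e$. Since $\cB$ is reduced, $z_X\cong\unit$ for all $X$.

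(i) Let $V\subset\Inv(\cB_e)$ be the subgroup generated by all the $A_X$. It is a $G$-invariant vector space over $\F_p$, and the braiding gives a quadratic form $Q$ on it. The radical of $Q$ spans a $G$-invariant Tannakian subcategory, as $p$ is odd. So $Q$ is non-degenerate. By Lemma \ref{lem:adjoint}, $\cB_{\ad}=\Vc_{(V,Q)}$. Write $\cB_e=\Vc_{(V,Q)}\boxtimes\cP$, where $\cP$ is the centralizer. For $Y\in\Irr(\cP)$ we have $Y\ot Y^*\in\cP\cap\cB_{\ad}=\Vc$, so $\cP$ is pointed.

(ii) By Lemma \ref{lem:crossed}(ii), $(g-1)V\subset A_X$. So $g$ preserves $A_X$ and $A_X^\perp$, and it is the identity on $A_X^\perp$. By Lemma \ref{lem:crossed}(iii), it is not the identity on the anisotropic line $A_X$. Hence it acts there by $-1$.

(iii) Let $h\in G$ act trivially on $V$, and let $Y\in\cB_h$ be simple. By Lemma \ref{lem:crossed}(iii), $V$ centralizes $Y\ot Y^*\in\Vc_{(V,Q)}$. So $Y$ is invertible, and $h=e$ by hypothesis. Finally, $G$ is generated by the degrees of the generators of $\cB$, and each of these is trivial or a reflection.
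\end{proof}

A faithful $G$-crossed category is called \emph{irreducible} in \cite{EG} if $\Vc$ and $\cB_e$ are the only $G$-invariant fusion subcategories of $\cB_e$. The next statement is \cite[Proposition 5.2]{EG} without the hypothesis that $\FPdim(\cB_e)$ is a power of $p$.

\begin{corollary}
Let $\cB$ be an irreducible $G$-crossed fusion category with $G\neq1$ and $\Inv(\cB)=\Inv(\cB_e)$. If $\cB$ is generated by simple objects of dimension $1$ and $\sqrt p$, then $\cB$ is a reflection fusion category, and $G$ is an irreducible orthogonal reflection group over $\F_p$.
\end{corollary}

\begin{proof}
Since $G\neq1$ and $\Inv(\cB)=\Inv(\cB_e)$, some generator has dimension $\sqrt p$. The functor \eqref{eq:F} is faithful and its source is not symmetric, so $\cB_e$ is not Tannakian. Hence $\cB$ is reduced, and Theorem \ref{thm:reflection} applies with $V\neq0$. By irreducibility, $\cB_e=\Vc_{(V,Q)}$ and $V$ is a simple $G$-module.
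\end{proof}

\end{document}
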